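\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\cF{{\mathcal F}}
\newcommand\cO{{\mathcal O}}
\newcommand\cH{{\mathcal H}}
\newcommand\cI{{\mathcal I}}
\newcommand\cM{{\mathcal M}}
\newcommand\gR{{\mathfrak R}}
\newcommand\gP{{\mathfrak P}}
\newcommand\gW{{\mathfrak W}}
\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\C{{\mathbb C}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}

\newtheorem{Def}{Definition}
\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}

\begin{document}
\title{Nijenhuis recursion operators for Adler's equation\\ with variable lattice parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct recursion operators for Adler's equation Q4 with arbitrary sequences $\alpha_n,\beta_m$ of lattice parameters. They are given by a residue formula, they are all Nijenhuis, and they form an algebra isomorphic to an algebra of elliptic functions. Such an operator is weakly nonlocal exactly when every pole of its function is a value which $\alpha_n$ takes with bounded gaps. Periodicity is not needed. In this case we factorise the operator into a symplectic operator and a member of a family of compatible Hamiltonian operators. It generates commuting local symmetries, and the associated co-recursion operator generates local cosymmetries. For constant parameters we recover the operator of Mikhailov, Wang and Xenitidis for the Viallet equation.
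\end{abstract}

\section{Introduction}

A Nijenhuis recursion operator organises the symmetries and the Hamiltonian structures of an integrable equation into a single hierarchy. For the Korteweg--de Vries equation the operator $D_x^2+4u+2u_xD_x^{-1}$ plays the role of the spectral parameter, and polynomials in it correspond to functions with a pole at infinity. For the Krichever--Novikov equation the spectral parameter lies on an elliptic curve. Demskoi and Sokolov \cite{DS} found two weakly nonlocal recursion operators related by the equation of this curve, and Carpentier \cite{C} proved that the corresponding Hamiltonian operators are compatible.

The discrete counterpart is Adler's equation Q4 \cite{A,ABS}. With constant parameters it is M\"obius equivalent to the generic Viallet equation \cite{V}. Mikhailov, Wang and Xenitidis \cite{MWX} proved that the Viallet equation has a second order Nijenhuis recursion operator, which is a product of a Hamiltonian and a symplectic operator. They also obtained a co-recursion operator from a second factorisation. Mikhailov and Wang \cite{MW} added a third order operator and a cubic relation between the two. These results rest on direct computations with explicit coefficients.

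In its general form, however, Q4 has a parameter $\alpha_n$ for each column and $\beta_m$ for each row of the lattice, and it is consistent around the cube for every choice of them \cite{ABS,AS}. Much less is known in this setting. For the equation H1, Garifullin, Habibullin and Yamilov \cite{GHY} showed that nondegenerate symmetries of low order force the parameters to be periodic, and they constructed symmetries in the periodic case. A recursion operator for a Toda type lattice with a two-periodic coefficient is derived in \cite{HK}. We know of no recursion operator for Q4 in a direction in which its parameter varies.

In this paper we extend the results of \cite{MWX} to variable parameters. We attach an operator $\gR_f$ to an elliptic function $f$ and prove the following.
\begin{enumerate}
\item For \emph{arbitrary} $\alpha_n$ and $\beta_m$, the $\gR_f$ are Nijenhuis recursion operators and $\gR_f\gR_g=\gR_{fg}$ (Theorems \ref{th1} and \ref{th3}).
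\item The operator $\gR_f$ is weakly nonlocal if and only if all poles of $f$ are values which $\alpha_n$ takes with bounded gaps. This covers all periodic sequences and many aperiodic ones. Both factorisations of \cite{MWX} then hold, with compatible Hamiltonian operators (Theorems \ref{th2} and \ref{th4}).
\item In that case the recursion and co-recursion operators generate infinite local hierarchies of symmetries and cosymmetries (Theorem \ref{th5}).
\end{enumerate}
We treat the nondegenerate elliptic curve only, and we do not claim that there are no other recursion operators.

Three known ideas enter the proofs. The first is to obtain a recursion operator by multiplying a Lax matrix by a function of the spectral parameter \cite{GKS}. The second is the use of the same multiplication to produce compatible brackets \cite{RS,GS}. The third is formal diagonalisation \cite{HY,M,GHY}, which supplies the symmetries on which our operators act. Our contribution is the operators and their properties.

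In Section \ref{s2} we fix the notation and describe the Lax representation. In Section \ref{s3} we construct the recursion and co-recursion operators. In Section \ref{s4} we prove the Nijenhuis and Hamiltonian properties and the locality of the hierarchies, and we give examples.

\section{Framework and basic definitions}\label{s2}

\subsection{The equation, its symmetries and cosymmetries}

Let $s(\lambda)=\sqrt k\,{\rm sn}(\lambda/\sqrt k;k)$ with $k^2\ne0,1$. Then $s'^2=r(s)$, where $r(x)=1-(k+k^{-1})x^2+x^4$. The zeros and poles of $s$ together form a lattice $\Lambda$, whose generators satisfy $s(\lambda+\gamma_1)=-s(\lambda)$ and $s(\lambda+\gamma_2)=1/s(\lambda)$. \emph{Elliptic} will mean meromorphic on $E=\C/\Lambda$.

The Jacobi form of Q4 \cite{H,AHN} is given by
\[
Q(x,y,v,w;\alpha,\beta)=a(xy+vw)-b(xv+yw)-c(xw+yv)+abc(1+xyvw),
\]
where $a=s(\alpha)$, $b=s(\beta)$ and $c=s(\alpha-\beta)$. We study the equation
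\begin{equation}\label{Q4}
Q(u_{n,m},u_{n+1,m},u_{n,m+1},u_{n+1,m+1};\alpha_n,\beta_m)=0,\qquad
\alpha_n,\ \beta_m,\ \alpha_n-\beta_m\notin\Lambda .
\end{equation}
Adding $\gamma_1$ or $\gamma_2$ to $\alpha_n$ amounts to applying $u\mapsto-u$ or $u\mapsto1/u$ to all $u_{j,m}$ with $j>n$. We therefore take the $\alpha_n$ in a fixed fundamental domain and regard them as points of $E$.

\begin{Def}
A \emph{label} is a value of the sequence $\alpha_n$. It is \emph{recurrent} if, for some $N$, it occurs among any $N$ consecutive terms. The set of recurrent labels is denoted by $\Sigma$. A point of $E\setminus\{0\}$ is \emph{admissible} if it is a recurrent label or is not a label. We write $\cO$ for the algebra of elliptic functions with admissible poles, and $\cO_\Sigma$ for the subalgebra with poles in $\Sigma$.
\end{Def}

We work in the $n$-direction; the other direction is symmetric. Fix $m$ and put $u_n=u_{n,m}$ and $\beta=\beta_m$. A tilde refers to the row $m+1$. Let $\cF$ be the field of rational functions of the lattice variables modulo (\ref{Q4}). The variables of one row are algebraically independent in $\cF$.

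The shifts $\cS$ and $\cT$ act on the indices $n$ and $m$ of sequences in $\cF$, and $\Delta=\cS-1$. A sequence is \emph{local} if its $n$th term depends only on variables within a fixed distance of the site $(n,m)$. It is \emph{left-bounded} if it vanishes for $n\ll0$.

A \emph{pseudo-difference operator} is a series $\sum_{j\le j_0}r^{(j)}\cS^j$ with local coefficients. It acts on left-bounded sequences. Following \cite{MN,MWX}, we call it \emph{weakly nonlocal} if it is a difference operator plus finitely many terms $p\,\Delta^{-1}\circ q$, where $p,q$ are local and $\Delta^{-1}=\sum_{j\ge1}\cS^{-j}$. Such operators are conjugated by the rule $(\Delta^{-1})^*=-\Delta^{-1}\cS$. They also act on a local sequence $K$, up to constants of summation, if each $qK$ is the difference of a local sequence.

The linearisation of (\ref{Q4}) is
\[
D_Q=A+B\cT,\qquad A=Q_y\cS+Q_x,\qquad B=Q_w\cS+Q_v .
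\]

\begin{Def}[\cite{MWX}]
A \emph{symmetry} is a solution of $D_QK=0$, and a \emph{cosymmetry} is a solution of $D_Q^*\omega=0$. An operator $\gR$ is a \emph{recursion operator} if $D_Q\circ\gR=\gP\circ D_Q$ for some pseudo-difference operator $\gP$. If $\gR$ and $\gP$ are weakly nonlocal, then $\gP^*$ is the associated \emph{co-recursion operator}.
\end{Def}

\subsection{The Lax representation}

Put
\[
h(x,y;\alpha)=\frac{x^2+y^2-2s'(\alpha)xy-s(\alpha)^2(1+x^2y^2)}{2s(\alpha)} .
\]
This polynomial is odd in $\alpha$. Its discriminant in $y$ is $r(x)$, which has simple roots, so $h$ is irreducible. The addition theorem gives $Q_vQ_w-QQ_{vw}=2abc\,h(x,y;\alpha)$; see \cite[(2.11)]{AHN}.

The polynomial $Q$ is invariant under the double transpositions of its arguments and under $(v\leftrightarrow w,\ \beta\mapsto\alpha-\beta)$. It changes sign under $(y\leftrightarrow v,\ \alpha\leftrightarrow\beta)$. Hence on $Q=0$ we have
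\begin{equation}\label{biq}
\begin{gathered}
Q_vQ_w=2abc\,h(x,y;\alpha),\\
Q_xQ_v=-2abc\,h(y,w;\beta),\qquad Q_yQ_w=-2abc\,h(x,v;\beta),\\
Q_yQ_v=2abc\,h(x,w;\beta-\alpha),\qquad Q_xQ_w=2abc\,h(y,v;\beta-\alpha).
\end{gathered}
\end{equation}
Replace $\beta$ by a spectral parameter $\lambda$ and solve $Q=0$ for $w$. This attaches to an edge $(x,y)$ with parameter $\alpha$ the M\"obius map
\begin{equation}\label{ell}
w=\ell(v)=\frac{(bx+cy)v-a(xy+bc)}{a(1+bcxy)v-(by+cx)},\qquad \det\ell=-2abc\,h(x,y;\alpha),
\end{equation}
where now $b=s(\lambda)$ and $c=s(\alpha-\lambda)$. Its inverse is obtained by exchanging $x$ and $y$. At $\lambda=\alpha$ it sends every $v\ne y$ to $x$.

Let $\g\simeq sl_2$ be the space of vector fields $p(v)\partial_v$ with $\deg p\le2$. Its bracket and invariant form are
\[
[p,q]=p'q-pq',\qquad \la p,q\ra=pq''-p'q'+p''q .
\]
For $N(x)=(v-x)^2/2$ we have $\la N(x),p\ra=p(x)$. Let $L$ be the push-forward by $\ell$, which preserves the bracket and the form. For a variation $\delta$ of $x$ and $y$, put $\theta=\delta\ell\circ\ell^{-1}\in\g$. Then $\delta(Lp)=L\,\delta p+[\theta,Lp]$.

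Call a meromorphic $\g$-valued function of $\lambda$ \emph{automorphic} if the shifts by $\gamma_1$ and $\gamma_2$ act on it as the push-forwards by $v\mapsto-v$ and $v\mapsto1/v$. This class is preserved by $L^{\pm1}$, by brackets and by multiplication by elliptic functions. The pairing of two automorphic functions is elliptic. The basic example is
\[
U(x,\lambda)=h(x,v;\lambda)=N(x)/\lambda+O(\lambda),\qquad \la U,U\ra=-r(x).
\]
The two push-forwards have no common fixed vector in $\g$, so an automorphic function without poles is zero. Shifts and derivatives of $U$ realise arbitrary principal parts.

\begin{Lem}\label{l1}
Let $h=h(x,y;\alpha)$. Then $LU(x,\lambda)=U(x,\lambda-\alpha)$, $LU(y,\lambda-\alpha)=U(y,\lambda)$ and
\begin{equation}\label{theta}
\theta=\theta(\delta x,\delta y)=\frac{\delta x\,U(y,\lambda)-\delta y\,U(x,\lambda-\alpha)}{h}.
\end{equation}
The map $L$ is regular and invertible on $E\setminus\{0,\alpha\}$. At $0$ and $\alpha$ it has simple poles, and for $p\in\g$
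\begin{equation}\label{resL}
\res_0Lp=-\frac{p(x)N(y)}h,\qquad \res_\alpha Lp=\frac{p(y)N(x)}h .
\end{equation}
\end{Lem}
\begin{proof}
Insert (\ref{biq}) into $\ell'=-Q_v/Q_w$, $\partial_x\ell=-Q_x/Q_w$ and $\partial_y\ell=-Q_y/Q_w$. For the residues, let $\lambda\to0$ and $\lambda\to\alpha$ in
\[
(Lp)(w)=p(\ell^{-1}w)\,\frac{(bx+cy-a(1+bcxy)w)^2}{\det\ell}.\qedhere
\]
\end{proof}

We write $\ell_n$, $L_n$, $h_n$ and $\theta_n(K)$ for these objects on the edge $(u_n,u_{n+1})$ with the variation $\delta u=K$. A hat refers to the vertical edge $(u_n,\tilde u_n)$. We put $U_n=U(u_n,\lambda)$ and $(dV)_n=V_{n+1}-L_nV_n$, and we call $V$ \emph{flat} if $dV=0$. Note that $\theta(K)=0$ implies $K=0$.

The consistency of Q4 around the cube \cite{N,ABS} states that $\tilde\ell_n\circ\hat\ell_n=\hat\ell_{n+1}\circ\ell_n$ on solutions of (\ref{Q4}).

\begin{Lem}\label{l2}
For every $K$,
\begin{equation}\label{curv}
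\hat\theta_{n+1}+\hat L_{n+1}\theta_n-\tilde\theta_n-\tilde L_n\hat\theta_n=(D_QK)_n\,\Theta_n,
\end{equation}
where
\[
\Theta_n=\frac1{Q_w}\left(\frac{U(\tilde u_n,\lambda-\alpha_n)}{\tilde h_n}-\frac{U(u_{n+1},\lambda-\beta)}{\hat h_{n+1}}\right)\neq0 .
\]
\end{Lem}
\begin{proof}
The left side is linear in the four values of $K$. Differentiating the consistency relation shows that it vanishes when $D_QK=0$. So it is a multiple of $D_QK$, and (\ref{theta}) gives the coefficient of $\tilde K_{n+1}$.
\end{proof}

Suppose that, on all four edges of a square, an expression has the form $V({\rm end})-LV({\rm start})$. We then call it a \emph{coboundary}. Coboundaries contribute zero to the left side of (\ref{curv}).

\begin{Lem}\label{l3}
{\rm(a)} Fix $\lambda\ne0$ which is not a label. There is no sequence of nonempty finite sets $\Gamma_n\subset{\mathbb P}^1$, $n\ge n_0$, given by equations with local coefficients in the $u_j$, such that $\ell_n(\Gamma_n)=\Gamma_{n+1}$.

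{\rm(b)} Let $y_n$, $n\ge n_0$, be a flat sequence of automorphic functions, with $y_{n_0}$ independent of the $u_j$ for $j>n_0$. If the poles of all $y_n$ are bounded by one divisor, then $y_n=0$.
\end{Lem}
\begin{proof}
(a) Take $n$ large. Transport from the far left shows that $\Gamma_n$ depends only on the $u_j$ with $j\le n$. Transport from the far right gives the same for $j\ge n$. So $\Gamma_n$ depends on $u_n$ alone, and there are algebraic functions $v(x)$ and $w(y)$ with $Q(x,y,v(x),w(y);\alpha_n,\lambda)\equiv0$. Infinite values are read in homogeneous coordinates.

Since $Q$ is affine in each argument, $v$ and $w$ are rational. As $h$ is irreducible, $h(x,v(x);\lambda)$ and $h(y,w(y);\lambda)$ are nonzero. At a generic point of the curve $h(x,y;\alpha_n)=0$, the identities (\ref{biq}) now give $Q_xQ_v\ne0$, $Q_yQ_w\ne0$ and $Q_vQ_w=0$. This is impossible.

(b) Suppose that $y_n\ne0$. It does not depend on $u_{n+1}$, so by (\ref{resL}) the map $L_n$ lowers its order at $\alpha_n$ by exactly one. The orders at the other nonzero points do not change. Thus the sum of the orders of $y_n$ over $E\setminus\{0\}$ tends to $-\infty$, a contradiction.
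\end{proof}

\section{Recursion and co-recursion operators}\label{s3}

Let $Z$ be a nonempty finite set of admissible points. Let $\h$ be the direct sum over $\nu\in Z$ of the spaces of Laurent series in $t=\lambda-\nu$ with coefficients in $\g\otimes\cF$. We write $\Res$ for the sum of the residues over $Z$.

For $Y\in\h$, let $Y_-$ be the automorphic function with poles only in $Z$ and the same principal parts as $Y$. Then $Y_+=Y-Y_-$ is regular on $Z$. The residue theorem gives
\begin{equation}\label{ev}
\Res\la U(x,\lambda),Y\ra=-Y_-|_{\lambda=0}(x).
\end{equation}
A sequence in $\h$ is \emph{bounded} if its pole orders are bounded. Limits are $t$-adic.

\begin{Lem}\label{l4}
Let $\nu\in\Sigma$. There are power series $z_n^\pm$ in $t$ with local coefficients and distinct constant terms such that $\ell_n(z_n^\pm)=z_{n+1}^\pm$. Put
\[
M_n=\frac{(v-z_n^+)(v-z_n^-)}{z_n^+-z_n^-},\qquad
e_n^\pm=\frac{(v-z_n^\pm)^2}{z_n^+-z_n^-},\qquad
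\rho_n=\ell_n'(z_n^+)\frac{z_n^+-z_n^-}{z_{n+1}^+-z_{n+1}^-}.
\]
Then $\rho_n$ has a simple zero at $t=0$ if $\alpha_n=\nu$, and is a unit otherwise. Moreover,
\[
L_nM_n=M_{n+1},\qquad L_ne_n^\pm=\rho_n^{\mp1}e_{n+1}^\pm,\qquad \hat L_nM_n=\tilde M_n .
\]
Every bounded flat sequence at $\nu$ is a multiple of $M$ by a series independent of $n$.
\end{Lem}
\begin{proof}
Let $j<n\le j'$ be the nearest indices with $\alpha_j=\alpha_{j'}=\nu$. At $t=0$ put
\begin{equation}\label{z0}
z_n^+=\ell_{n-1}\cdots\ell_{j+1}(u_j),\qquad z_n^-=(\ell_{j'-1}\cdots\ell_n)^{-1}(u_{j'+1}).
\end{equation}
These points are finite. They are distinct, because only the second depends on $u_{j'+1}$.

Consider the sequences of series with constant terms $z_n^+$. The map $(z_n)\mapsto(\ell_{n-1}(z_{n-1}))$ preserves this set. It multiplies the difference of two such sequences by $\det\ell_{n-1}$ times a unit, so it gains a factor $t$ on each edge with label $\nu$. The gaps are bounded, so its iterates converge to a fixed sequence with local coefficients. The inverse maps give $z^-$ in the same way.

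In the coordinate $z=(v-z_n^+)/(v-z_n^-)$ the map $\ell_n$ is multiplication by $\rho_n$, and $e^-,M,e^+$ are $\partial_z,z\partial_z,z^2\partial_z$. This gives the action of $L_n$. The poles of a nonzero flat multiple of $e^\pm$ grow without bound as $n\to\pm\infty$, which proves the last claim.

Finally, $\hat L$ is regular and invertible at $\nu$ and intertwines $L$ with $\tilde L$. So $\hat LM$ is a multiple of $\tilde M$. The line of $e^-$ consists of the elements whose forward transport tends to zero, so $\hat L$ maps it to the line of $\tilde e^-$. The relation $[M,e^-]=e^-$ then gives $\hat LM=\tilde M$.
\end{proof}

We have $\la M,M\ra=-1$ and $\la e^+,e^-\ra=2$, and the other pairings vanish. Let $\Pi^\pm p=\frac12\la p,e^\mp\ra e^\pm$, and let $L_{n,l}$ be the transport from site $l$ to site $n$. For a sequence $\sigma$ which is bounded and vanishes for $n\ll0$, the equation $dV=\sigma$ at $\nu\in\Sigma$ has the solution
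\begin{equation}\label{green}
V_n=\sum_{l<n}L_{n,l+1}\Pi^-\sigma_l-\sum_{l\ge n}L_{n,l+1}\Pi^+\sigma_l-M_n\big(\Delta^{-1}\la\cS M,\sigma\ra\big)_n .
\end{equation}
Modulo any power of $t$, the first two sums are difference operators applied to $\sigma$.

\begin{Lem}\label{l5}
For left-bounded $K$, the equation $dV=\theta(K)$ has exactly one bounded solution $V(K)$ in $\h$ which tends to zero as $n\to-\infty$. This solution is regular.
\end{Lem}
\begin{proof}
At a point which is not a label, $L_n^{\pm1}$ and $\theta_n$ are regular, and we solve from left to right. At $\nu\in\Sigma$ we use (\ref{green}), and uniqueness follows from Lemma \ref{l4}. A pole of $\theta_l$ occurs only if $\alpha_l=\nu$. It is simple, and its residue is a multiple of $N(u_l)$, hence of $e_{l+1}^+|_{t=0}$. The factor $\rho_l$ in the second sum cancels it.
\end{proof}

For $f\in\cO$, choose $Z$ containing the poles of $f$ and define
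\begin{equation}\label{R}
\gR_fK=f(0)K+\Res f\,\la U,V(K)\ra .
\end{equation}
This is a pseudo-difference operator, given by the same formula on every row. By Lemma \ref{l5} it does not depend on the choice of $Z$.

\begin{The}\label{th1}
For arbitrary $\alpha_n$ and $\beta_m$ as in (\ref{Q4}), every $\gR_f$ with $f\in\cO$ is a recursion operator of (\ref{Q4}). The map $f\mapsto\gR_f$ is an injective homomorphism of algebras.
\end{The}

The proof reduces to a statement about one edge.

\begin{Lem}\label{l6}
Let $V^0,V^1\in\h$ satisfy $V^1-LV^0=\theta(\delta x,\delta y)$, and put $P^i=(fV^i)_-$. Then
\[
f\,\theta(\delta x,\delta y)-(P^1-LP^0)=\theta(\delta'x,\delta'y),
\]
where
\[
\delta'x=f(0)\delta x+\Res f\la U(x,\lambda),V^0\ra,\qquad
\delta'y=f(0)\delta y+\Res f\la U(y,\lambda),V^1\ra .
\]
\end{Lem}
\begin{proof}
The left side $\eta$ is automorphic, and on $Z$ it equals $(fV^1)_+-L(fV^0)_+$. By Lemma \ref{l1} it has at most simple poles at $0$ and $\alpha$, with residues proportional to $N(y)$ and $N(x)$. Hence $\eta=\theta(\delta'x,\delta'y)$ for some $\delta'x$ and $\delta'y$. The residue of $\eta$ at $0$ gives $\delta'x=f(0)\delta x-P^0|_{\lambda=0}(x)$. The residue of $L^{-1}\eta$ at $0$ gives $\delta'y=f(0)\delta y-P^1|_{\lambda=0}(y)$. Now use (\ref{ev}).
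\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $V=V(K)$. Lemma \ref{l6} gives
\begin{equation}\label{key}
\theta(\gR_fK)=f\theta(K)-d(fV)_-,\qquad\text{and hence}\qquad V(\gR_fK)=(fV)_+ .
\end{equation}
Since $(f(gV)_+)_+=(fgV)_+$ and $V(K)$ determines $K$, we get $\gR_f\gR_g=\gR_{fg}$.

Let $K$ be left-bounded on two rows, with $AK+B\tilde K=0$. By (\ref{curv}) and Lemma \ref{l5}, $\hat LV+\hat\theta=V(\tilde K)$. So Lemma \ref{l6} also applies to the vertical edges, and $\theta(\gR_fK)-f\theta(K)$ is a coboundary. Then (\ref{curv}) gives $D_Q\gR_fK=0$. The operators $A$ and $B$ are invertible on left-bounded sequences, so this says that $\tilde\gR_fB^{-1}A=B^{-1}A\gR_f$. Thus $D_Q\circ\gR_f=\gP\circ D_Q$ with $\gP=A\gR_fA^{-1}$.

For injectivity take $K_n=\delta_{n,0}$, and let $Z$ contain a point $\nu$ which is not a label. At $\nu$ the series $V_n$ is the expansion of an automorphic function $y_n$. The sequence $y_n$ is flat for $n\ge1$, and
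\begin{equation}\label{y1}
L_0^{-1}y_1=\frac{U(u_1,\lambda-\alpha_0)}{h_0}-\frac{U(u_{-1},\lambda-\alpha_{-1})}{h_{-1}} .
\end{equation}
In particular $y_1(\nu)\ne0$, because only the first term has a pole along $h_0=0$. If $\gR_f=0$ and $f\ne0$, then (\ref{key}) gives $y_n=(fV_n)_-/f$. The poles of all $y_n$ are then bounded by the zeros of $f$, contrary to Lemma \ref{l3}(b).
\end{proof}

To make $\gR_f$ explicit, we introduce the difference operator
\[
(\cI K)_n=\frac{K_{n+1}}{h_n}-\frac{K_{n-1}}{h_{n-1}} .
\]
At each $\nu\in\Sigma$ we also introduce the series
\begin{gather}
G_n=\la U_n,M_n\ra=\frac{2h(u_n,z_n^+;\lambda)}{z_n^+-z_n^-}-\partial_vh(u_n,v;\lambda)|_{v=z_n^+},\qquad
\Omega_n=\la\Theta_n,\tilde M_{n+1}\ra,\label{G}\\
C_{nl}=\frac{2h(u_n,z_n^+;\lambda)\,h(u_l,z_l^-;\lambda)}{(z_l^+-z_l^-)^2}\prod_{j=n}^{l-1}\ell_j'(z_j^+)\quad(l>n),\qquad C_{nl}=0\quad(l\le n).\nonumber
\end{gather}
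Modulo any power of $t$, the matrix $C$ is a difference operator.

\begin{The}\label{th2}
Let $f\in\cO$. The operator $\gR_f$ is weakly nonlocal if and only if $f\in\cO_\Sigma$. In that case
\begin{equation}\label{H}
\gR_f=f(0)+\cH_f\,\cI,\qquad \cH_f=\Res f\Big(C-C^*+G\big(\Delta^{-1}+\tfrac12\big)\circ G\Big),
\end{equation}
and there is a weakly nonlocal operator $\cM_f$ such that
\begin{equation}\label{fac}
\gR_f-f(\beta)=\cM_f\,A .
\end{equation}
Consequently $\gW_f=f(\beta)+\cM_f^*A^*$ is a weakly nonlocal co-recursion operator of (\ref{Q4}).
\end{The}
\begin{proof}
Let $f\in\cO_\Sigma$ and $Z\subset\Sigma$. The substitution $V_n=Y_n+K_{n-1}U_n/h_{n-1}$ turns $dV=\theta(K)$ into
\begin{equation}\label{Y}
Y_{n+1}=L_n(Y_n-\xi_nU_n),\qquad \xi=\cI K .
\end{equation}
Solve this equation by (\ref{green}) and pair the result with $U_n$. For $l>n$ we have $C_{nl}=\frac12\la U_n,e_n^+\ra\rho_n\cdots\rho_{l-1}\la U_l,e_l^-\ra$, and on the diagonal $\la U,e^+\ra\la U,e^-\ra=G^2-r(u)$. Therefore
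\[
\la U,Y\ra=\Big(C-C^*+G\big(\Delta^{-1}+\tfrac12\big)\circ G-\tfrac12r(u)\Big)\xi .
\]
Terms independent of $\lambda$ do not contribute to (\ref{R}), because $\Res f=0$. This proves (\ref{H}).

Next extend $K$ by $\tilde K=0$, and put $\tilde V=\hat LV+\hat\theta$. By (\ref{curv}), $d\tilde V=(AK)\Theta$. So $\tilde V$ is given by (\ref{green}) on the upper row, with $\sigma=(AK)\Theta$. Lemma \ref{l1} gives
\[
\la U_n,V_n\ra=\la U(u_n,\lambda-\beta),\tilde V_n\ra-K_n\,\frac{\la U(u_n,\lambda-\beta),U(\tilde u_n,\lambda)\ra}{\hat h_n}.
\]
The last fraction is an elliptic function whose only poles are simple, with residues $1$ at $\beta$ and $-1$ at $0$. By the residue theorem,
\[
\gR_fK=f(\beta)K+\Res f\la U(u,\lambda-\beta),\tilde V\ra .
\]
This is (\ref{fac}), and the nonlocal part of $\cM_f$ is $-\Res fG\Delta^{-1}\circ\Omega$. Hence $\gP=f(\beta)+A\cM_f$ is weakly nonlocal, and $\gP^*=\gW_f$.

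Conversely, suppose that $\gR_f$ is weakly nonlocal and $f$ has a pole $\nu\notin\Sigma$. Take $K_n=\delta_{n,0}$ and write $(fV)_-=P'+P''$, where $P'$ has its poles in $\Sigma$ and $P''$ has its poles outside $\Sigma$. There is a $j_0$ such that $(\gR_fK)_n$ and $P_n'$ are independent of $u_j$ whenever $j_0<j<n-j_0$. For the former this is weak nonlocality, and for the latter it follows from (\ref{green}).

Differentiating (\ref{key}) with respect to such a $u_j$, we see that $\partial P''/\partial u_j$ is flat for $n>j+j_0$. By Lemma \ref{l3}(b) it vanishes there. Its leading coefficient at $\nu$ shows that $V_n|_{\lambda=\nu}$ is independent of $u_j$ for $j_0<j<n-j_0$. This sequence is flat for $n\ge1$, and it is nonzero by (\ref{y1}). Treat the $u_j$ with $j\le j_0$ as constants. The zeros of the vector fields $V_n|_{\lambda=\nu}$ on ${\mathbb P}^1$ then contradict Lemma \ref{l3}(a).
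\end{proof}

\section{Locality of the hierarchies}\label{s4}

\subsection{Nijenhuis and Hamiltonian operators}

A sequence $K$ of functions of the $u_j$ defines the derivation $X_K=\sum K_n\partial_{u_n}$, and $[K,K']=X_KK'-X_{K'}K$. The definition of $\theta$ gives $X_K\theta(K')-X_{K'}\theta(K)=\theta([K,K'])+[\theta(K),\theta(K')]$. It follows that if $dV=\theta(K)$ and $dV'=\theta(K')$, then
\begin{equation}\label{MC}
d\big(X_KV'-X_{K'}V-[V,V']\big)=\theta([K,K']).
\end{equation}

\begin{The}\label{th3}
For every $f\in\cO$ the operator $\gR=\gR_f$ is Nijenhuis:
\[
[\gR K,\gR K']-\gR[\gR K,K']-\gR[K,\gR K']+\gR^2[K,K']=0
\]
for all left-bounded $K$ and $K'$. In particular, all components of its torsion tensor vanish.
\end{The}
\begin{proof}
Put $Jx=(fx)_+$ for $x\in\h$. The map $J$ commutes with all derivations $X_K$. By Lemma \ref{l5} and (\ref{MC}), $V([K,K'])=X_KV'-X_{K'}V-[V,V']$. By (\ref{key}), $V(\gR K)=JV(K)$.

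Apply $V(\cdot)$ to the torsion. The terms with derivations cancel. It remains to prove that
\[
[Jx,Jy]=J\big([Jx,y]+[x,Jy]-J[x,y]\big),\qquad x,y\in\h .
\]
Writing $Jx=fx-(fx)_-$, we find
\[
[Jx,Jy]-f\big([Jx,y]+[x,Jy]-J[x,y]\big)=[(fx)_-,(fy)_-]-f\,(f[x,y])_- .
\]
The right side is automorphic with poles in $Z$, so its $+$ part is zero. Since $[Jx,Jy]$ is regular, taking $+$ parts gives the required identity.
\end{proof}

The operator $\cI$ is symplectic, because the form $\sum du_n\wedge du_{n+1}/h_n$ is closed term by term. The operator $\cH_f$ is anti-symmetric. Its bracket $\{u_n,u_l\}$ is its matrix, in which $\Delta^{-1}+\frac12$ is represented by $\frac12{\rm sgn}(n-l)$. Each $\{u_n,u_l\}$ depends on finitely many variables, so the Jacobi identity involves only finite sums.

\begin{The}\label{th4}
For $f\in\cO_\Sigma$ the operators $\cH_f$ are Hamiltonian, and any two of them are compatible.
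\end{The}
\begin{proof}
As $\cH_f$ is linear in $f$, it suffices to prove the Jacobi identity. Adding a constant to $f$ does not change $\cH_f$, so we assume that $f(0)=0$.

Let $\xi$ be a finitely supported sequence of constants. Let $Y$ be the bounded solution of the recurrence in (\ref{Y}) for which $\la M_n,Y_n\ra$ takes opposite values at $n=\pm\infty$. Its $e^\pm$ components tend to zero at both ends. The Hamiltonian vector field of $\sum\xi_nu_n$ is $X=\Res f\la U,Y\ra$.

Put $\bar Y=Y-\xi U$, $P=(fY)_-$ and $\bar P=(f\bar Y)_-$. Lemma \ref{l6} with $\delta x=\delta y=0$ gives
\begin{equation}\label{thX}
\theta_n(X)=L_n\bar P_n-P_{n+1}.
\end{equation}
Take three such sequences $\xi^1,\xi^2,\xi^3$. Let $\delta$ be the derivation along $X^3$, and let $\theta=\theta(X^3)$. We must show that the cyclic sum of $\delta\sum\xi_n^1X_n^2$ is zero.

Since $\delta Y^2_{n+1}=L_n\delta\bar Y_n^2+[\theta_n,Y_{n+1}^2]$, we have
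\[
\big(\Delta\la Y^1,\delta Y^2\ra\big)_n=-\xi_n^1\la U_n,\delta\bar Y_n^2\ra-\xi_n^2\la\delta U_n,Y_n^1\ra-\la\theta_n,[Y^1,Y^2]_{n+1}\ra .
\]
By our normalisation, $\la Y^1,\delta Y^2\ra$ has the same limit at both ends. Sum over $n$, and recall that $\la U,U\ra$ does not depend on $\lambda$. This gives
\begin{equation}\label{var}
\delta\sum_n\xi_n^1X_n^2=\sum_n\Res f\Big(\xi_n^1\la\delta U_n,Y_n^2\ra-\xi_n^2\la\delta U_n,Y_n^1\ra-\la\theta_n,[Y^1,Y^2]_{n+1}\ra\Big).
\end{equation}

At a given site let $p_i=P^i|_{\lambda=0}$. By (\ref{ev}), $\delta u=-p_3(u)$ and $\Res f\la\partial_uU,Y^i\ra=-p_i'(u)$. So the first two terms in (\ref{var}) contribute $\sum_{\rm cyc}\xi^1[p_2,p_3](u)$ to the cyclic sum at this site.

For the last term, introduce the alternating trilinear form
\[
\Psi(Y^1,Y^2,Y^3)=\Res\Big(f\sum_{\rm cyc}\la(fY^3)_-,[Y^1,Y^2]\ra-2f^2\la Y^1,[Y^2,Y^3]\ra\Big).
\]
By (\ref{thX}) and summation by parts, the last term contributes
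\[
\sum_n\big(\Psi(Y_n^1,Y_n^2,Y_n^3)-\Psi(\bar Y_n^1,\bar Y_n^2,\bar Y_n^3)\big)=\sum_n\sum_{\rm cyc}\xi_n^1\,\Psi(U_n,Y_n^2,Y_n^3).
\]
Here the $f^2$ term of $\Psi$ adds nothing to the left side. Indeed, $\la Y^1,[Y^2,Y^3]\ra$ is preserved by transport and tends to zero at both ends, so its contribution telescopes.

Finally, $(fU)_-=fU$ because $f(0)=0$. Hence, by (\ref{ev}),
\[
\Psi(U,Y^2,Y^3)=\Res\big\la U,\,[P^2,P^3]-[(fY^2)_+,(fY^3)_+]\big\ra=-[p_2,p_3](u).
\]
The two contributions cancel.
\end{proof}

\subsection{Symmetries and cosymmetries generated by the operators}

Let $\varphi=(\varphi_\nu)$ be a collection of Laurent series with complex coefficients at the points of a finite set $Z\subset\Sigma$. With $G$ and $\Omega$ as in (\ref{G}), define the local sequences
\[
K_\varphi=\Res\varphi\,G,\qquad \omega_\varphi=\Res\varphi\,\Omega .
\]

\begin{The}\label{th5}
The $K_\varphi$ are commuting symmetries of (\ref{Q4}), and the $\omega_\varphi$ are cosymmetries. Each of them is nonzero unless $\varphi$ is regular. For $f\in\cO_\Sigma$, with suitable constants of summation,
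\begin{equation}\label{act}
\gR_fK_\varphi=K_{f\varphi},\qquad \gW_f\,\omega_\varphi=\omega_{f\varphi}.
\end{equation}
Moreover, $\gR_f$ is a recursion operator for every flow $u_\tau=K_\varphi$, and $\cI K_\varphi$ is the variational derivative of a local functional.
\end{The}
\begin{proof}
\emph{Symmetries.} Put $P_\varphi=(\varphi M)_-$. By Lemma \ref{l4}, $M$ is flat in both directions. Lemma \ref{l6} with $f=1$ and $\delta x=\delta y=0$ shows that $\theta(K_\varphi)$ is the coboundary of $-P_\varphi$. So $K_\varphi$ is a symmetry by Lemma \ref{l2}.

If $K_\varphi=0$, then $P_\varphi$ is flat and local, so its $n$th term is independent of the $u_j$ with $j>n$. By Lemma \ref{l3}(b) it is zero, and $\varphi$ is regular.

Whenever $V$ is bounded and $dV=\theta(K)$, the sequence $X_KM-[V,M]$ is bounded, flat and orthogonal to $M$. Therefore
\begin{equation}\label{XM}
X_KM=[V,M].
\end{equation}
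Apply (\ref{MC}) with $V=-P_\varphi$ and $V'=-P_\psi$. By (\ref{XM}), the expression under $d$ equals $-[(\varphi M)_+,(\psi M)_+]_-$, which is zero. Thus $[K_\varphi,K_\psi]=0$.

\emph{The action of $\gR_f$.} The sequence $V=(\varphi M)_+$ is a bounded solution of $dV=\theta(K_\varphi)$. By Lemma \ref{l4} it is given by (\ref{green}), with the sum $\Delta^{-1}\la\cS M,\theta\ra$ taken to be $\la M,V\ra$. This sum has local coefficients. So $\gR_fK_\varphi$ is defined, and
\[
\gR_fK_\varphi=f(0)K_\varphi+K_{f\varphi}-\Res f\la U,P_\varphi\ra=K_{f\varphi}
\]
by the residue theorem and (\ref{ev}).

For left-bounded $K$, formulas (\ref{MC}) and (\ref{XM}) give
\[
V([K_\varphi,K])=X_{K_\varphi}V(K)+[P_\varphi,V(K)]_+ .
\]
This operation on $V(K)$ commutes with $J$. Hence $[K_\varphi,\gR_fK]=\gR_f[K_\varphi,K]$, that is, $\gR_f$ is a recursion operator of the flow.

\emph{Cosymmetries.} By (\ref{theta}), $\la M_{n+1},\theta_n\ra=(K_nG_{n+1}-K_{n+1}G_n)/h_n$. Pair (\ref{curv}) with $\tilde M_{n+1}$ and sum over $n$, for finitely supported $K$. The vertical terms telescope, and we obtain
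\begin{equation}\label{half}
A^*\Omega=\cI G,\qquad B^*\Omega=-\cT(\cI G).
\end{equation}
So $D_Q^*\omega_\varphi=0$. If $\omega_\varphi=0$, then $K=K_\varphi$ satisfies $K_{n+1}=K_{n-1}h_n/h_{n-1}$. A nonzero solution has ratios $K_{n+2N}/K_n$ which contain every intermediate factor $h_j^{\pm1}$, so it is not local. Hence $K_\varphi=0$.

In the coordinate $z$ of Lemma \ref{l4} we see that $\la M_{n+1},\theta_n\ra$ equals $-X_K\log\rho_n$ plus a total difference. Thus $\cI K_\varphi$ is the variational derivative of $-\sum_n\Res\varphi\log\rho_n$, where the factor $t$ is removed from $\rho_n$ when $\alpha_n=\nu$.

\emph{The action of $\gW_f$.} Let $\xi=A^*\omega_\varphi=\cI K_\varphi$. By (\ref{Y}), $G\xi=-\Delta\la M,Y\ra$, where $Y$ has local coefficients. So $\gW_f\omega_\varphi=f(\beta)\omega_\varphi+\cM_f^*\xi$ is defined and local. Conjugating (\ref{H}) and (\ref{fac}) gives
\[
A^*\cM_f^*=f(0)-f(\beta)+\cI\,\cH_f .
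\]
By (\ref{half}), both sides have the nonlocal part $\Res f(\cI G)\Delta^{-1}\circ G$, term by term. We may therefore apply them to $\xi$ with the same constants of summation. The result is
\[
A^*\gW_f\omega_\varphi=\cI\,\gR_fK_\varphi=A^*\omega_{f\varphi}.
\]
It remains to show that $A^*$ has no nonzero local kernel. Suppose that $A^*\omega=0$. Then the differential $Q_x\omega_n\,du_n$ is invariant under the M\"obius maps $u_n\mapsto u_{n+1}$ defined by (\ref{Q4}) with the upper row fixed. These are the maps $\tilde\ell_n$ at $\lambda=\beta$. If $\omega$ were local and nonzero, the poles of this differential would contradict Lemma \ref{l3}(a).
\end{proof}

By (\ref{H}) and (\ref{act}), $K_{(f-f(0))\varphi}=\cH_f(\cI K_\varphi)$. So the flows are multi-Hamiltonian.

\subsection{Examples}

\paragraph{Constant parameters.} Let $\alpha_n=\alpha$, so that $\Sigma=\{\alpha\}$. Put $w_n=(u_{n+1}-u_{n-1})^{-1}$ and
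\[
K_n^{(1)}=h_nw_n-\tfrac12\partial_{u_{n+1}}h_n,\qquad K_n^{(2)}=h_{n-1}h_nw_n^2(w_{n+1}+w_{n-1}).
\]
From (\ref{ell}) we get $z_n^\pm=u_{n\mp1}\pm2tK^{(1)}_{n\mp1}+O(t^2)$. We also have $\partial_\lambda U=[U,\partial_xU]$, since both sides are automorphic with the same principal part. These formulas give
\[
G=-2K^{(1)}-4tK^{(2)}+O(t^2),\qquad C_{n,n+1}=4t\,h_{n-1}h_nh_{n+1}w_n^2w_{n+1}^2+O(t^2).
\]
The other entries of $C$ are $O(t^2)$.

Take $f=s(\lambda-\alpha)^2+s(\lambda-\alpha)^{-2}$. Then $\cH_f$ is four times the Hamiltonian operator of \cite{MWX}, written in terms of our $h$. The biquadratic used there is $-2abc\,h$, so the recursion operator of \cite{MWX} equals $(abc)^2(\gR_f-f(0))$. The constant in its factorisation is therefore
\[
\mu=(abc)^2\big(f(\beta)-f(0)\big)=b^2(a^2-c^2)(1-a^2c^2),
\]
in agreement with the value computed in \cite{MWX}. A function with a triple pole at $\alpha$ gives a third order operator, and a cubic relation of the kind found in \cite{MW} follows from Theorem \ref{th1}.

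\paragraph{Two-periodic parameters.} Let $\alpha_{2j}=\alpha$ and $\alpha_{2j+1}=\alpha'\ne\alpha$. Take $f=\zeta(\lambda-\alpha)-\zeta(\lambda-\alpha')$, where $\zeta$ is the Weierstrass function of $\Lambda$. The poles are simple, so only the constant terms (\ref{z0}) are needed. Formula (\ref{H}) gives the first order Hamiltonian operator
\[
\cH_f=\eta\,\cS-\cS^{-1}\circ\eta+G^{\alpha}\big(\Delta^{-1}+\tfrac12\big)\circ G^{\alpha}-G^{\alpha'}\big(\Delta^{-1}+\tfrac12\big)\circ G^{\alpha'},
\]
\[
\eta_n=\frac{4\,s(\alpha)s(\alpha')s(\alpha-\alpha')\,h_{n-1}h_nh_{n+1}}{Q(u_n,u_{n+1},u_{n-1},u_{n+2};\alpha_n,\alpha_{n+1})^2}.
\]
Here $G^\nu$ is given by (\ref{G}) at $\lambda=\nu$, with
\[
(z_n^+,z_n^-)=\begin{cases}\big(u_{n-1},\ \ell_n^{-1}(u_{n+2})\big)&\text{if }\alpha_{n-1}=\nu,\\ \big(\ell_{n-1}(u_{n-2}),\ u_{n+1}\big)&\text{if }\alpha_n=\nu.\end{cases}
\]
The product $\cH_f\cI$ is a weakly nonlocal Nijenhuis recursion operator of (\ref{Q4}), for every sequence $\beta_m$.

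\paragraph{Aperiodic parameters.} Suppose that $\alpha$ and $\alpha'$ are arranged as a Fibonacci or Thue--Morse word. Both labels are recurrent, and the same $f$ gives a weakly nonlocal recursion operator. If $\alpha_{2j}=\alpha$ and the odd terms are arbitrary, one can take $f=\wp(\lambda-\alpha)$.

Finally, suppose that no label is recurrent. Then every $\gR_f$ is a lower triangular matrix. By (\ref{R}) and the residue theorem, its diagonal entries are $f(\alpha_{n-1})$. Theorems \ref{th1} and \ref{th3} still provide infinitely many Nijenhuis recursion operators, but by Theorem \ref{th2} only the constant ones among them are weakly nonlocal.

\end{document}
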